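\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\supp}{\operatorname{supp}}
\allowdisplaybreaks

\title{The Exact Threshold for Fooling Symmetric Functions\\ with Expander Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Label the vertices of a $\lambda$-expander by an alphabet of size $q$. Jeronimo, Mittal and Roy proved that a walk on the graph fools every symmetric function $f$ of the labels with error $O(\lambda q)\|f\|_2$, provided that the labeling is unbiased and $\lambda<1/(16eq)$. We determine exactly when a bound of this kind holds for all walk lengths, and the order of its best constant.
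\begin{itemize}
\item If the rarest label has density $\nu_{\min}$, such a bound holds if and only if $\frac{\lambda}{1-\lambda}\le\sqrt{\nu_{\min}(1-\nu_{\min})}$ and $\lambda<\frac13$. In this whole range, and for every labeling, the best constant is $\Theta\big(\lambda\sqrt q\,(1-3\lambda)^{-1/4}\big)$. For $q\ge3$ it is thus $\Theta(\lambda\sqrt q)$ up to and including the threshold, and infinite beyond it.
\end{itemize}
We also replace $\|f\|_2$ by $\|f\|_p$, for any $1<p<\infty$.
\begin{itemize}
\item For every labeling, the threshold is an explicit hypercontractivity constant of the label distribution.
\item For unbiased labelings, we find the order of the best constant all the way to the threshold. When this constant is large we find the order of its logarithm.
\end{itemize}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A walk on an expander is a cheap substitute for independent samples. The hitting property \cite{AKS87}, the expander Chernoff bound \cite{Gil98} and the bias reduction in Ta-Shma's codes \cite{TS17} each say that one symmetric test barely notices the substitution. It is natural to ask for a single inequality that covers all symmetric tests.

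Let $X$ be a $\lambda$-expander with vertex set $V$, and let $\varphi:V\to\Sigma$ be a surjective labeling with $q=|\Sigma|\ge2$. Let $\nu$ be the law of the label of a uniform vertex. The labeling is \emph{unbiased} if $\nu$ is uniform. For $f:\Sigma^n\to\C$ put
\[
\cE_X(f)=\E_{\vec x\sim\mathrm{RW}_n}f(\varphi(x_1),\dots,\varphi(x_n))-\E_{\nu^n}f ,
\]
where $\mathrm{RW}_n$ is the stationary walk with $n$ vertices. Norms of $f$ refer to $\nu^n$.

For two labels and bounded symmetric $f$, this error was studied by Guruswami and Kumar \cite{GK21} for the sticky walk, and by Cohen, Peri and Ta-Shma \cite{CPT21} for general expanders. Its worst-case order is $\lambda$ \cite{CMPPT22,GV22}, and Golowich \cite{Gol23} gave a finer approximation. For $q$ unbiased labels, Golowich and Vadhan \cite{GV22} obtained $q^{O(q)}\lambda$. The closest result to ours is the following.

\begin{theorem}[Jeronimo, Mittal and Roy \cite{JMR25}]\label{thm:jmr}
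If the labeling is unbiased and $\lambda<1/(16eq)$, then $|\cE_X(f)|\le32e\lambda q\,\|f\|_2$ for every symmetric $f$.
\end{theorem}

For Abelian Cayley graphs they improve the factor to $O(\lambda\sqrt q)$, by an argument that again needs $\lambda=O(1/q)$. A bound in terms of $\|f\|_2$ says more than a bound for bounded tests, because it also controls rare events, and for the same reason it cannot hold for every $\lambda$. Three questions arise.
\begin{enumerate}
\item For which $\lambda$ is there such a bound with a constant independent of $n$?
\item What is the best constant in that range?
\item What happens for biased labelings, and for other norms of $f$?
\end{enumerate}

\subsection{Our Results}

Let $K_p(\nu,\lambda)\in[0,\infty]$ be the least $K$ such that
\[
|\cE_X(f)|\le K\|f\|_p
\]
for all $\lambda$-expanders $X$, all labelings with law $\nu$, all $n$ and all symmetric $f:\Sigma^n\to\C$. Write $\nu_{\min}=\min_a\nu_a$.

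\subsubsection{The optimal form of the $L^2$ bound}

\begin{theorem}[Fooling symmetric functions]\label{thm:two}
For every $\nu$ and every $0<\lambda<1$,
\[
K_2(\nu,\lambda)=
\begin{cases}
\Theta\Big(\dfrac{\lambda\sqrt q}{(1-3\lambda)^{1/4}}\Big)&\text{if }\ \dfrac{\lambda}{1-\lambda}\le\sqrt{\nu_{\min}(1-\nu_{\min})}\ \text{ and }\ \lambda<\dfrac13,\\[2ex]
\infty&\text{otherwise.}
\end{cases}
\]
The implied constants are absolute.
\end{theorem}

For $q\ge3$ the first condition forces $\lambda<0.321$, so the denominator can be dropped. For unbiased labelings the threshold is $\sqrt{q-1}/(q+\sqrt{q-1})\sim q^{-1/2}$. Compared with Theorem~\ref{thm:jmr}, both the bound and the range of $\lambda$ improve by a factor of order $\sqrt q$, and the labeling is arbitrary.

\subsubsection{Fooling in every $L^p$ norm}

For $1<p<\infty$ define
\[
\lambda_*=\frac{p-1}{p+1},\qquad
\lambda_p(\nu)=\frac{\sinh\big(\frac{p-1}{2p}u\big)}{\sinh\big(\frac{p+1}{2p}u\big)},\quad\text{where } u=\ln\frac{1-\nu_{\min}}{\nu_{\min}} .
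\]
If $\nu_{\min}=\frac12$ we set $\lambda_p=\lambda_*$; otherwise $\lambda_p<\lambda_*$. Since $\lambda_2=1/(1+2\cosh(u/2))$, the first condition in Theorem~\ref{thm:two} says that $\lambda\le\lambda_2$.

\begin{theorem}[Exact threshold]\label{thm:threshold}
Let $1<p<\infty$. For every $\nu$, the constant $K_p(\nu,\lambda)$ is finite if and only if $\lambda\le\lambda_p(\nu)$ and $\lambda<\lambda_*$.
\end{theorem}

\begin{theorem}[Optimal constants]\label{thm:all}
Let $\nu$ be uniform, $\lambda\le\lambda_p(\nu)$ and $\lambda<\lambda_*$. With implied constants that depend only on $p$,
\begin{align*}
K_p&=\Theta(\lambda q^{1/p})&&\text{if } q\ge3,\ 1<p\le2,\\
\ln(1+K_p^2)&=\Theta(\lambda^2q)&&\text{if } q\ge3,\ 2<p<\infty,\\
K_p&=\Theta\big(\lambda(\lambda_*-\lambda)^{-(p-1)/(2p)}\big)&&\text{if } q=2.
\end{align*}
\end{theorem}

For example, in the first case every symmetric event $\mathcal A$ satisfies $\Pr_{\mathrm{RW}}[\mathcal A]\le C_p\Pr_{\nu^n}[\mathcal A]^{1/p}$, with $C_p$ independent of both $n$ and $q$. When $p\ne2$ and the labeling is biased, we determine only the threshold and leave the order of $K_p$ open.

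\subsection{Proof techniques}

\paragraph{Where the threshold comes from.} Product tests $f=\prod_iz(b_i)$ are governed by the top eigenvalue of a tilted transition matrix, and the sticky walk maximizes this eigenvalue. This comparison is due to Le\'on and Perron \cite{LP04}; see also \cite{FJS21}. Bounding the eigenvalue by $\|z\|_p$ is exactly a hypercontractive inequality. Conditions on the Laplace transform play a similar role in the central limit theorem for R\'enyi divergence \cite{BCG19,FL26}. Our task is to pass from product tests to all symmetric tests with no loss in $n$ or $q$.

\paragraph{Products of strings.} As in \cite{CPT21,JMR25}, we expand the error by levels. We do not bound Fourier coefficients one at a time. We cut the walk into independent pieces, called strings, and treat each as a multiplication operator on a Fock space of polynomials. Related Gaussian norms were used for permutation mixtures in \cite{HN24}.

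\paragraph{Reaching the threshold.} When $\nu_{\min}$ is bounded below we use Laplace's method. When it is small, the expansion handles all histograms except those in which one rare label fills almost the whole walk. These histograms cause the blow-up above the threshold. We control them by summing over the visits to that label with a resolvent, and, in a critical window, by perturbing the tilted transition matrix.

\section{Preliminaries}

Fix $1<p<\infty$ and put $\alpha=p/(p-1)$ and $N=1/\nu_{\min}\ge q$. Positive constants $C,c$, and those implied by $\asymp$, depend only on $p$ unless stated otherwise. The notation $o(\cdot)$ refers to $N\to\infty$ and is uniform in the other variables. Set
\[
B=\max(1,q^{1-2/p}),\qquad \xi=\lambda N^{1/p},\qquad \eta_i=\Big(\frac{q+i-1}{Ni}\Big)^{1/\alpha},\qquad \eta=\eta_1 .
\]
Note that $\eta_i^\alpha\le\min(1,1/i+1/N)$.

\subsection{Random walks on expander graphs}

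A graph is given by its symmetric stochastic matrix $A$; loops and weights are allowed. It acts on $\cH=L^2(V)$, where $V$ has the uniform probability measure. Write $f\tp g=\E[fg]$ and $J=\one\one\tp$. The graph is a \emph{$\lambda$-expander} if $E=A-J$ has norm at most $\lambda$. In particular $K_p$ is nondecreasing in $\lambda$. With the contraction $M=J+E/\lambda$ and the \emph{sticky walk} $T=\lambda I+(1-\lambda)J$, we have the standard decompositions
\[
A=J+E=(1-\lambda)J+\lambda M=T^{1/2}MT^{1/2}.
\]
Let $P_a$ project onto the functions supported on $\varphi^{-1}(a)$. For commuting variables $(z_a)_{a\in\Sigma}$ put
\[
D=D(z)=\sum_az_aP_a,\qquad S=S(z)=T^{1/2}DT^{1/2},\qquad w=\one\tp D\one=\sum_a\nu_az_a .
\]

\subsection{The main quantity}

A histogram $r\in\mathbb Z_{\ge0}^\Sigma$ has multinomial probability $Q(r)=\binom{|r|}{r}\nu^r$. For a homogeneous polynomial $F=\sum_{|r|=n}F_rz^r$, let $\|F\|_\beta$ be the $L^\beta(Q)$ norm of its \emph{density} $r\mapsto F_r/Q(r)$. For polynomials, $\|F\|$ always means $\|F\|_\alpha$. Thus $\|w\|_\beta=1$ and $\|z^r\|=Q(r)^{-1/p}$.

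If $F=\E_{b\sim\nu^n}[g(b)z_{b_1}\cdots z_{b_n}]$, then the density of $F$ is the conditional expectation of $g$ given the histogram, so $\|F\|_\beta\le\|g\|_\beta$. Consequently $\|FF'\|_\beta\le\|F\|_\beta\|F'\|_\beta$, and
\begin{equation}\label{eq:words}
\Big\|\sum_{b\in\Sigma^n}\tau(b)z_{b_1}\cdots z_{b_n}\Big\|^\alpha\le\sum_b|\tau(b)|^\alpha\prod_i\nu_{b_i}^{1-\alpha}.
\end{equation}
The histogram of the walk has generating polynomial
\begin{equation}\label{eq:G}
G_n=\one\tp D(AD)^{n-1}\one=\one\tp S(MS)^{n-1}\one .
\end{equation}
Symmetric functions are the functions of the histogram. By duality, $K_p$ is the supremum of $\|G_n-w^n\|$ over graphs, labelings and $n$.

\subsection{Tilted walks and hypercontractivity}

For $z\ge0$, $z\ne0$, let $\Lambda(z)=\|S(z)\|$. This is the top eigenvalue of
\[
\hat S=D^{1/2}TD^{1/2}=\lambda D+(1-\lambda)D^{1/2}JD^{1/2},
\]
a rank-one perturbation of $\lambda D$. Hence the other eigenvalues are at most $\lambda\max_az_a$, the top eigenvector equals $\sqrt{z_a}/(\Lambda-\lambda z_a)$ on $\varphi^{-1}(a)$, and
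\begin{equation}\label{eq:secular}
\sum_a\nu_a\frac{(1-\lambda)z_a}{\Lambda-\lambda z_a}=1 .
\end{equation}
So $\Lambda$ depends only on $(\nu,\lambda,z)$. Testing $\hat S$ on $P_a\one$ gives $\Lambda\ge\rho_az_a$, where $\rho_a=\lambda+(1-\lambda)\nu_a$.

The two-point case of the next theorem is due to Lata{\l}a and Oleszkiewicz (see \cite{Ole03}), and the reduction to two points is due to Wolff \cite{Wol07}. See also \cite[Section 10.2]{OD14}.

\begin{theorem}[Sharp hypercontractivity]
The operator $g\mapsto\sqrt\lambda\,g+(1-\sqrt\lambda)\E_\nu g$ is a contraction from $L^2(\nu)$ to $L^{2\alpha}(\nu)$ if and only if $\lambda\le\lambda_p(\nu)$.
\end{theorem}

This operator is $T^{1/2}$ acting on functions of the label, and $\Lambda(z)$ is the maximum of $\E_\nu[z(T^{1/2}g)^2]$ over real $g$ with $\|g\|_2=1$. By H\"older duality,
\begin{equation}\label{eq:hyper}
\Lambda(z)\le\|z\|_{L^p(\nu)}\ \text{ for all }z\ge0\quad\Longleftrightarrow\quad\lambda\le\lambda_p .
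\end{equation}
Taking $z$ to be an indicator shows that $\lambda_p\le N^{-1/p}$. The formula for $\lambda_p$ gives $\lambda_p\asymp N^{-1/p}$.

\paragraph{Two-valued tilts.} Suppose that $z_a=x$ and all other coordinates equal $y$. Write $\rho=\rho_a$ and $\rho'=\lambda+(1-\lambda)(1-\nu_a)$, so that $\rho\rho'-\lambda=(1-\lambda)^2\nu_a(1-\nu_a)$. Then $\Lambda$ is the top eigenvalue of a positive semidefinite $2\times2$ matrix with diagonal $(\rho x,\rho'y)$ and determinant $\lambda xy$. If $\Lambda\le1$, its characteristic polynomial at $1$ gives
\begin{equation}\label{eq:Delta}
1-\Lambda\ \ge\ \Delta:=1-\rho x-y(\rho'-\lambda x)=(1-\lambda)(1-w)+\lambda(1-x)(1-y)\ \ge\ 0 .
\end{equation}

\section{Expander Walks and Products of Strings}

\begin{definition}
A \emph{string} of length $j$ is a polynomial $\one\tp DM_{j-1}D\cdots M_1D\one$, where the $M_i$ are contractions of $\cH$. An \emph{$(\ell,m)$-product} is a product of $m\ge1$ strings, each of length at least $2$, of total length $\ell$.
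\end{definition}

\subsection{Norms of strings}

For $L\in\{1,2,\dots,\infty\}$ define the truncated Fock norm by
\[
\|F\|_{[L]}^2=\sum_r|F_r|^2\prod_a\prod_{i=1}^{r_a}\frac{\min(i,L)}{\nu_a}.
\]
The coefficients may be scalars or vectors in $\cH$. If $F$ is homogeneous of degree $\ell$, then $\|F\|_{[\infty]}=\sqrt{\ell!}\,\|F\|_2$.

\begin{lemma}\label{lem:three}
On polynomials of degree at most $t-1$ with the norm $\|\cdot\|_{[L]}$, the maps
\[
F\mapsto(D\one)F,\qquad F\mapsto DF,\qquad F\mapsto\one\tp DF
\]
have norms at most $\sqrt{q+t-1}$, $\sqrt{N\min(t,L)}$ and $\sqrt t$. Here $F$ is scalar in the first map and $\cH$-valued in the other two.
\end{lemma}
\begin{proof}
In the orthonormal basis of normalized monomials, multiplication by $\sqrt{\nu_a}z_a$ sends the element indexed by $r-e_a$ to $\sqrt{\min(r_a,L)}$ times the element indexed by $r$. The ranges of the $P_a$ are orthogonal. This gives the second bound, and also the first, since $\sum_a(r_a+1)\le q+t-1$ when $|r|\le t-1$. For the third, write $\one\tp DF=\sum_a\sqrt{\nu_a}z_aF^a$, where the $F^a$ are the components of $F$ along the orthonormal vectors $P_a\one/\sqrt{\nu_a}$. Apply Cauchy--Schwarz to each coefficient, using $\sum_ar_a\le t$.
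\end{proof}

\begin{lemma}\label{lem:product}
If $p\le2$, every $(\ell,m)$-product $U$ satisfies $\|U\|\le N^{(\ell-m)/p}\eta_1\cdots\eta_m$.
\end{lemma}
\begin{proof}
Build $U$ from $1$ by the three maps. In the norm $\|\cdot\|_2$, at output degree $t$, they have norms at most $\sqrt{(q+t-1)/t}$, $\sqrt N$ and $1$. The $i$-th string starts at a degree $t\ge i$. Therefore $\|U\|_2\le N^{(\ell-m)/2}\prod_i\eta_i^{\alpha/2}$.

In a string of length $j$, the word $b_1\cdots b_j$ has coefficient at most $\sqrt{\nu_{b_1}\nu_{b_j}}\le N^{j-1}\prod_i\nu_{b_i}$ in absolute value. So $\|U\|_\infty\le N^{\ell-m}$. Now use $\|U\|_\alpha\le\|U\|_2^{2/\alpha}\|U\|_\infty^{1-2/\alpha}$.
\end{proof}

\subsection{Adding independent samples}

Write $\tilde H$ for the result of the substitution $z_a\mapsto z_a-w$ in $H$.

\begin{lemma}\label{lem:lift}
Let $H$ be homogeneous of degree $1\le\ell\le n$, and let $1<\beta<\infty$. Then
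\[
\|w^{n-\ell}\tilde H\|_\beta\le(C_\beta\ell/n)^{\ell\min(1/2,\,1-1/\beta)}\|H\|_\beta .
\]
\end{lemma}
\begin{proof}
Let $s=\lfloor n/\ell\rfloor$. By the Marcinkiewicz--Zygmund inequality, the map $g\mapsto\frac1s\sum_{i\le s}(g(b_i)-\E g)$ from $L^\beta(\nu)$ to $L^\beta(\nu^s)$ has norm $O_\beta(s^{-\min(1/2,1-1/\beta)})$. Apply it to each of the $\ell$ coordinates of the density of $H$, viewed as a function on $\Sigma^\ell$. The result has generating polynomial $w^{s\ell-\ell}\tilde H$. Multiply by $w^{n-s\ell}$.
\end{proof}

For $p>2$ we separate large exponents from small ones. \emph{In the rest of this section $p>2$ and $\nu$ is uniform.} Let $L_0=\lceil4p^2/(p-2)\rceil$, so that $B^{L_0/(4p)}\ge q$. Given $L\ge L_0$, call an exponent vector $v$ \emph{heavy} if all its nonzero entries exceed $L$. A homogeneous $H$ of degree $\ell$ can be written uniquely as $H=\sum_{v\text{ heavy}}z^vH_v$, where $H_v$ avoids the variables in $\supp v$ and has all exponents at most $L$. Put $h=|v|$ and $j=\ell-h$. Since $L!\ge(L/e)^L$,
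\begin{equation}\label{eq:light}
\|H_v\|_2\le\frac{\|H\|_{[L]}}{\sqrt{j!}\,\|z^v\|_{[L]}}\le\frac{e^{L|\supp v|}\|H\|_{[L]}}{\sqrt{j!}\,(qL)^{h/2}},\qquad L|\supp v|\le h .
\end{equation}
Also, for $Y\ge\delta'\sqrt B$,
\begin{equation}\label{eq:count}
\sum_{\substack{v\text{ heavy}\\ \max_av_a\le Y}}\prod_a\Big(\frac12\Big(\frac{v_a}Y\Big)^{\frac1{2p}}\Big)^{v_a}\le\exp\Big(qY^{-\frac{L_0}{2p}}\sum_{i\ge1}2^{-i}i^{\frac{L_0}{2p}}\Big)\le C_{\delta'} .
\end{equation}

\begin{lemma}\label{lem:lift2}
Let $0<\delta\le1$ and $L=L_0\lceil\delta n/B\rceil$. If $H$ is homogeneous of degree $1\le\ell\le\delta^{p/2}n$, then
\[
\|w^{n-\ell}\tilde H\|\le C_\delta(C/n)^{\ell/2}\|H\|_{[L]},
\]
with $C$ independent of $\delta$. When $\delta=1$ and $\ell=n$, the same bound holds for $\|H\|$.
\end{lemma}
\begin{proof}
Let $s=\lfloor n/\ell\rfloor$. Apply Lemma~\ref{lem:lift} to $z^v$ with $sh$ samples and $\beta=\alpha$, and to $H_v$ with $sj$ samples and $\beta=2>\alpha$. The term indexed by $v$ then has norm at most
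\[
C^\ell(\ell/n)^{h/p+j/2}\big(q^hv!/h!\big)^{1/p}\|H_v\|_2 .
\]
For $\ell=n$ this also bounds $\|z^vH_v\|$. By \eqref{eq:light} and $\ell^i/i!\le e^\ell$, it is at most
\[
(C/n)^{\ell/2}\|H\|_{[L]}\prod_a\Big(\Big(\frac{qv_a}n\Big)^{1/p}\sqrt{\frac n{qL}}\Big)^{v_a}=(C/n)^{\ell/2}\|H\|_{[L]}\prod_a\Big(\frac{v_a}Y\Big)^{v_a/p},
\]
where $Y=n(BL/n)^{p/2}$. As $BL\ge\max(\delta n,B)$, we have $Y\ge\ell$ and $Y\ge\delta^{p/2-1}B$. Sum over $v$ using \eqref{eq:count}, at the cost of a factor $2^\ell$.
\end{proof}

\section{Fooling Symmetric Functions}

We say that $(*)$ holds if $p=2$ or $\nu$ is uniform.

\subsection{Terms with few correlated steps}

Substitute $A=J+E$ in \eqref{eq:G}. Let $G_n^{(d)}$ be the sum of the terms with exactly $d$ factors $E$, so that $G_n^{(0)}=w^n$.

\begin{proposition}\label{prop:low}
Assume $(*)$. There are positive constants $\xi_0,\ep_0,N_0$ such that the following holds. Suppose that either \textup{(a)} $\xi\le\xi_0$ and $\ep=1$, or \textup{(b)} $\xi\le1$, $N\ge N_0$ and $\ep\le\ep_0$. Then
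\[
\Big\|\sum_{1\le d\le\ep n}G_n^{(d)}\Big\|\le
\begin{cases}C\xi\eta&\text{if }p\le2,\\ Ce^{C\lambda^2q}&\text{if }p>2.\end{cases}
\]
\end{proposition}
\begin{proof}
Substitute also $D=wI+\tilde D$, and cut each term at its factors $J=\one\one\tp$. We have $E\one=0$ and $\one\tp\tilde D\one=0$. So in a nonzero term every maximal run of $E$'s has $\tilde D$ at both ends, and all positions outside the runs carry $w$. A term with $m$ runs therefore equals $\lambda^dw^{n-\ell}\tilde U$, where $U$ is an $(\ell,m)$-product and $2m\le\ell\le\min(n,2d)$.

A term is specified by the starting points of its runs, the number of $\tilde D$'s in each run, and the $\ell-m$ gaps between consecutive $\tilde D$'s inside runs. We may assume $\lambda\le\frac12$. The total weight $\sum\lambda^d$ of the terms with given $(\ell,m)$ is at most
\[
\binom nm2^\ell(2\lambda)^{\ell-m}\le C^\ell(n/\ell)^m\lambda^{\ell-m}.
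\]

Let $p\le2$. By Lemmas~\ref{lem:product} and~\ref{lem:lift}, the norms of these terms sum to at most
\[
\big(C\xi\sqrt{\ell/n}\big)^{\ell-2m}\prod_{i\le m}(C\xi\eta_i).
\]
Choose the constants so that $C\xi\sqrt{\ell/n}\le\frac12$, and so that $C\xi\eta_i\le\frac12$ for all $i$ above some constant. The sum over $\ell$ and $m\ge1$ is then $O(\xi\eta)$.

Let $p>2$. Lemma~\ref{lem:three} gives
\begin{equation}\label{eq:UL}
\|U\|_{[L]}\le(qL)^{(\ell-2m)/2}\big(\ell(q+\ell)\big)^{m/2}.
\end{equation}
In Lemma~\ref{lem:lift2} we have $\lambda^2qL/n\le L_0(\delta\xi^2+\lambda^2q/\ell)$. So for $\ell\le\delta^{p/2}n$ the norms sum to at most
\begin{equation}\label{eq:level}
C_\delta C^\ell\Big(\frac{\lambda^2qL}n\Big)^{\frac{\ell-2m}2}\Big(\lambda^2+\frac{\lambda^2q}\ell\Big)^{\frac m2}
\le C_\delta\Big(C'\Big(\delta\xi^2+\lambda^2+\frac{\lambda^2q}\ell\Big)\Big)^{\frac{\ell-m}2},
\end{equation}
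with $C'$ independent of $\delta$. In case (a) take $\delta=1$. In case (b) take $\delta$ small and $2\ep_0\le\delta^{p/2}$. In both cases we can ensure that $C'(\delta\xi^2+\lambda^2)\le\frac1{16}$. Then \eqref{eq:level} is at most $C_\delta2^{-\ell}e^{8C'\lambda^2q}$, and we sum over $m\le\ell/2$ and $\ell$.
\end{proof}

\subsection{Labelings without rare labels}

\begin{proposition}\label{prop:bounded}
\textup{(i)} For any $N_1$, if $2+1/N_1\le N\le N_1$ and $\lambda=\lambda_p$, then $\|G_n\|\le C(p,N_1)$.

\textup{(ii)} If $(*)$ holds, $q=2$, $N\le3$, $\lambda\le\lambda_p$ and $\lambda<\lambda_*$, then $\|G_n\|^\alpha\le C(\lambda_*-\lambda)^{-1/2}$.
\end{proposition}
\begin{proof}
Constants may depend on the upper bound for $N$. For a probability vector $\mu$, put $z_a=(\mu_a/\nu_a)^{1/p}$ and write $\Lambda_\mu=\Lambda(z)$. By \eqref{eq:hyper}, $\Lambda_\mu\le1$, and so $\lambda z_a<1$. By \eqref{eq:secular}, $1-\Lambda_\mu$ is a positive multiple of $1-\Gamma(\mu)$, where
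\[
\Gamma(\mu)=\sum_a\nu_a\zeta(\mu_a/\nu_a),\qquad\zeta(s)=\frac{(1-\lambda)s^{1/p}}{1-\lambda s^{1/p}} .
\]
The multiplier is smooth in the interior of the simplex. Since $\zeta'(0+)=\infty$, the maximum value $1$ of $\Gamma$ is not attained on the boundary. By compactness, $\Lambda_\mu\le1-c$ near the boundary.

\smallskip
\textbf{A local bound.} Let $\mu$ be bounded away from the boundary, and let $\theta\in[-\pi,\pi]^\Sigma$ have one coordinate equal to $0$. We claim that
\[
\|S(ze^{i\theta})\|=\|\hat S^{1/2}D(e^{i\theta})\hat S^{1/2}\|\le(1-c|\theta|^2)\Lambda_\mu .
\]
The top unit eigenvector $\psi$ of $\hat S=\hat S(z)$ has $\|P_a\psi\|\ge c$ for all $a$, and the other eigenvalues are at most $(1-c)\Lambda_\mu$. If the norm above is $(1-\delta)\Lambda_\mu$, there is therefore a unit vector $f$ such that both $f$ and $D(e^{i\theta})f$ lie within $C\sqrt\delta$ of $\C\psi$. Then $D(e^{i\theta})\psi$ lies within $C\sqrt\delta$ of $\C\psi$. This forces $|\theta|\le C\sqrt\delta$ and proves the claim.

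Let $P(r)$ be the coefficient of $z^r$ in $G_n$, and take $\mu=r/n$. By \eqref{eq:G}, $P(r)z^r\le\Lambda_\mu^n$. Away from the boundary, the claim and Fourier inversion improve this to $Cn^{-(q-1)/2}\Lambda_\mu^n$. Stirling's formula gives $\binom nr\mu^r\ge cn^{-(q-1)/2}$, and
$P(r)^\alpha Q(r)^{1-\alpha}=(P(r)z^r)^\alpha\big(\binom nr\mu^r\big)^{1-\alpha}$. Hence
\begin{equation}\label{eq:laplace}
\|G_n\|^\alpha\le C+Cn^{-(q-1)/2}\sum_{|r|=n}\Lambda_{r/n}^n .
\end{equation}

\textbf{Part (i).} We show that the Hessian of $\Gamma$ on the simplex is negative definite wherever $\Gamma=1$. The sign of $\zeta''(s)$ is that of $\lambda s^{1/p}-\lambda_*$. This settles the point $\mu=\nu$, since $\lambda_p<\lambda_*$.

At any other maximum the numbers $\zeta'(\mu_a/\nu_a)$ are all equal. So $\mu_a/\nu_a$ takes two values $s_-<s_+$, with $\zeta''(s_-)<0<\zeta''(s_+)$. Only one label $a$ can take the value $s_+$, because the Hessian is negative semidefinite. The tangent space splits, orthogonally for the Hessian, into the directions that fix $\mu_a$ and the direction along which $z$ stays two-valued. The Hessian is negative definite on the first part.

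For the remaining direction, rescale $z=(x,y,\dots,y)$ so that $\Lambda=1$. By \eqref{eq:Delta}, $y=(1-\rho x)/(\rho'-\lambda x)$ with $0<x<1/\rho$. Then $\Lambda_\mu=(1+F(x))^{-1/p}$, where
\[
F(x)=\nu_ax^p+(1-\nu_a)y^p-1\ge0,
\]
and $x\mapsto\mu_a$ has nonzero derivative. The function $F$ has a zero of order at least two at $x=1$. If our maximum were degenerate, $F$ would have another zero of order at least three. Then $F'$ would have four zeros, counted with multiplicity. But $F'=p\nu_ax^{p-1}(1-e^{g(x)})$ for a real function $g$ with
\[
g'(x)=\frac{(p+1)\lambda}{\rho'-\lambda x}-\frac{p-1}{x(1-\rho x)} .
\]
The numerator of $g'$ is a nonzero quadratic, so $g$ has at most three zeros. This is a contradiction.

Thus each pair $(\nu,\mu)$ has a neighborhood on which either $\Lambda_\mu\le1-c$, or $\Lambda_\mu$ is uniformly strongly concave in $\mu$. In the second case $\Lambda_\mu\le1-c|\mu-\mu_0|^2$ there, for some $\mu_0$ depending on $\nu$. Each neighborhood contributes $O(1)$ to \eqref{eq:laplace}, and finitely many of them cover the compact set of pairs.

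\smallskip
\textbf{Part (ii).} Write $z=(x,y)$. By \eqref{eq:Delta} and \eqref{eq:laplace}, it suffices to show that $\Delta$ is at least $c(\lambda_*-\lambda)$ times the squared distance from $\mu$ to a set of at most two points.

If $\nu$ is uniform, then $\Delta$ is affine in $\lambda$ and nonnegative at $\lambda_*$. So $\Delta\ge(1-\lambda/\lambda_*)(1-w)$, and $1-w\ge c|\mu-\nu|^2$.

If $p=2$, write $\mu_a=\sin^2\theta$ and $\nu_a=\sin^2\theta_0$ with angles in $[0,\pi/2]$. Let $\theta_1=\pi/2-\theta_0$. Then \eqref{eq:Delta} factors as
\[
\Delta=(1-\lambda)\big(1-\cos(\theta-\theta_0)\big)k(\theta),\qquad k(\theta)=1-\kappa\cos(\theta-\theta_1),
\]
where $\kappa=\lambda/\big((1-\lambda)\sqrt{\nu_a(1-\nu_a)}\big)\le1$. We have $k(\theta)\asymp1-\kappa+(\theta-\theta_1)^2$ and $k(\theta_0)=(1-3\lambda)/(1-\lambda)$. If $\theta$ is closer to $\theta_0$ than to $\theta_1$, then $k(\theta)\ge ck(\theta_0)$. Otherwise $(\theta-\theta_0)^2k(\theta)\ge c(\theta-\theta_1)^2k(\theta_0)$. In both cases $\Delta\ge c(1-3\lambda)\min_i(\theta-\theta_i)^2$, which suffices.
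\end{proof}

\section{Reaching the Threshold with Rare Labels}

Until Section~\ref{sec:assemble} we assume that $(*)$ holds, $\lambda=\lambda_p$, and $N$ is sufficiently large. Our goal is $\|G_n-w^n\|\le\eta e^{CB}$.

Call a label $a$ \emph{rare} if $\nu_a\le2/N$. Given $0<\ep\le\frac12$, call $r$ \emph{condensed} if $r_a>(1-\ep)n$ for some rare $a$. Let $\Pi$ delete the condensed monomials. Then $\Pi(FF')=\Pi(F\,\Pi F')$. Every surviving $r$ with $|r|\le n$ satisfies $r_a/\nu_a\le(1-\ep)nN$ for all labels $a$. In particular,
\begin{equation}\label{eq:gain}
\frac{r_a}{t\nu_a}\le\Big(1-\frac\ep2\Big)N\qquad\text{if $r$ survives and }\Big(1-\frac\ep2\Big)n<t=|r|\le n .
\end{equation}

\subsection{Histograms that are not condensed}

\begin{proposition}\label{prop:spread}
If $N$ is large in terms of $\ep$, then $\big\|\Pi\sum_{d>\ep n}G_n^{(d)}\big\|\le\eta e^{C_\ep B}$.
\end{proposition}
\begin{proof}
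Without expanding $D$, each term equals $\lambda^dw^{n-\ell}U$, where $U$ is an $(\ell,m)$-product and $\ell=d+m>\ep n$. There are at most $\binom n{2m}$ terms with $m$ strings. Let $\tau>0$ be small in terms of $\ep$.

\smallskip
\textbf{The case $p\le2$.} Repeat the proof of Lemma~\ref{lem:product}, starting from $w^{n-\ell}$ and applying $\Pi$ after each step. All but at most $2m$ of the last $\lceil\ep n/2\rceil$ steps are of the form $F\mapsto\Pi DF$. By \eqref{eq:gain}, each of these gains a factor $\sqrt{1-\ep/2}$ in $\|\cdot\|_2$. After interpolation,
\[
\lambda^d\|\Pi(w^{n-\ell}U)\|\le e^{-\ep^2n/(4\alpha)}\prod_{i\le m}(2\eta_i)\le C_\tau\eta\,e^{-\ep^2n/(4\alpha)}\tau^{2m}
\]
for large $N$. Since $\sum_m\binom n{2m}\tau^{2m}\le e^{\tau n}$, the result follows.

\smallskip
\textbf{The case $p>2$.} Let $C_0$ be large in terms of $\tau$. If $n\le C_0B$, then \eqref{eq:level} with $\delta=1$ gives the bound $C^ne^{CB}$, which suffices. Otherwise take $L=\lfloor\tau n/B\rfloor\ge L_0$ and write $U=\sum_vz^vU_v$. By \eqref{eq:light}, \eqref{eq:UL} and $\lambda\le q^{-1/p}$,
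\[
\lambda^dq^{h/p}\|U_v\|_2\le e^{L|\supp v|}\sqrt{\frac{(BL)^j}{j!}}\Big(\frac{q^{1/p}\sqrt{n(q+n)}}{qL}\Big)^m\le e^{L|\supp v|}\,2^{-j}e^{2\tau n}\tau^{2m}.
\]
Here we used that the last bracket is at most $\frac2\tau\sqrt{q^{-2/p}+B/n}\le\tau^2$.

Multiplication by $z_a$, at an output histogram $r$ of degree $t$, scales the norm of a monomial by $(qr_a/t)^{1/p}$. Multiplying by the letters of $z^v$ last and using \eqref{eq:gain}, or else using submultiplicativity, gives
\[
\|\Pi(w^{n-\ell}U_vz^v)\|\le q^{h/p}\|U_v\|_2\min\Big\{(1-\ep/2)^{\min(h,\ep n/2)/p},\ \binom hv^{-1/p}\Big\}.
\]
Bound the minimum by the geometric mean. Since $h+j>\ep n$, we get
\[
\lambda^d\|\Pi(w^{n-\ell}U)\|\le e^{-\ep^2n/(8p)+2\tau n}\tau^{2m}Z,\qquad Z=\sum_{v\text{ heavy},\ h=|v|\le n}\binom hv^{-\frac1{2p}}e^{L|\supp v|}.
\]
It remains to show that $Z=e^{o(n)}$; we can then sum over the terms as before.

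As $n\ge B$, we have $\ln q=O(\ln n)$. So the vectors with $h\le\sqrt n$ contribute at most $\sum_{h\le\sqrt n}(eq)^h=e^{o(n)}$. Fix $h>\sqrt n$, and let $Y=h/(e(2e)^{2p})$. The bound $h(h-1)\cdots(h-i+1)\ge(h/e)^i$ gives $\binom hv^{-1}\le\prod_{a:v_a\le Y}(ev_a/h)^{v_a}$. Hence the labels with $v_a\le Y$ contribute a factor $O(1)$, by \eqref{eq:count}. There are $O(1)$ other labels, and they contribute a factor $(qne^L)^{O(1)}=e^{o(n)}$.
\end{proof}

\subsection{Condensed histograms}

Fix a rare label $a$ and let $P'=I-P_a$. Write $G_n=\sum_kz_a^{n-k}G_{n,k}$, where $G_{n,k}$ does not involve $z_a$. Put
\[
t=k/n,\qquad\gamma=N^{-1/\alpha},\qquad \cN_{a,k}=\|z_a^{n-k}G_{n,k}\|=\Big(\binom nk\nu_a^{n-k}\Big)^{-1/p}\|G_{n,k}\| .
\]
Then $\|(1-\Pi)G_n\|^\alpha=\sum_{a\text{ rare}}\sum_{k<\ep n}\cN_{a,k}^\alpha$. We will often use
\[
\lambda\asymp\rho\asymp N^{-1/p},\qquad\lambda\gamma\asymp\nu_a\asymp1/N,\qquad\eta=q^{1/\alpha}\gamma .
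\]
The tilt $x_t=((1-t)/\nu_a)^{1/p}$, $y_t=(t/(1-\nu_a))^{1/p}$ satisfies $\rho x_t\le\Lambda\le1$ for all $t\in[0,1]$. We claim that
\begin{equation}\label{eq:slack}
\rho'-\lambda x_t\ge c\gamma\qquad\text{and}\qquad\rho\,\nu_a^{-1/p}\le e^{-c/N}.
\end{equation}
The first bound follows from $\rho'-\lambda x_t\ge(\rho\rho'-\lambda)/\rho$. Then $\Delta\ge0$ gives $\rho x_t\le1-c\gamma t^{1/p}$. Taking $t$ to be a small constant multiple of $1/N$ gives the second bound.

We need strings whose end vectors are slightly perturbed.

\begin{lemma}\label{lem:open}
Let $\sigma_j=g\tp D(W'D)^{j-1}g$, where $\|W'\|\le\lambda$ and $\|g-\one\|^2\le C\lambda$. If $p\le2$, then $\|\sigma_j\|\le C$. If $p>2$, then $\|\sigma_{j_1}\cdots\sigma_{j_m}\|\le C^ke^B$, where $k=\sum_ij_i$.
\end{lemma}
\begin{proof}
Let $p\le2$ and $\kappa_b=\|P_bg\|^2$. The word $b_1\cdots b_j$ has coefficient $\lambda^{j-1}\sqrt{\kappa_{b_1}\kappa_{b_j}}\,\tau(b)$, where $\sum|\tau(b)|^2\le1$ if either $b_1$ or $b_j$ is held fixed. Apply \eqref{eq:words}, the AM--GM inequality to the two end letters, and $\lambda^\alpha N^{\alpha-1}\le1$. This gives $\|\sigma_j\|^\alpha\le\sum_b\kappa_b^\alpha\nu_b^{1-\alpha}$. Since $\kappa_b\le2\nu_b+2\|P_b(g-\one)\|^2$, the sum is at most $C(1+\lambda^\alpha N^{\alpha-1})\le C$.

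Let $p>2$ and $L=L_0\lceil k/B\rceil$. Each of $k$, $\lambda^2qL$ and $\lambda^2(q+k)$ is $O(k+B)$. Split both end vectors as $\one+(g-\one)$. If exactly one end is $\one$, transpose so that it is on the left. If neither is, the two ends supply a factor $C\lambda$. By Lemma~\ref{lem:three}, multiplication by $\sigma_j$ has norm at most $(C(k+B))^{j/2}$ in $\|\cdot\|_{[L]}$, up to output degree $k$. Lemma~\ref{lem:lift2} now bounds the norm of the product by $C^k(1+B/k)^{k/2}\le C^ke^B$.
\end{proof}

\begin{proposition}\label{prop:outside}
There are constants $0<\ep_1\le\frac12$ and $C_1\ge2$ such that $\sum\cN_{a,k}^\alpha\le(\eta e^{CB})^\alpha$. The sum is over rare $a$ and over $k<\ep_1n$ with $Nk/n\notin[1/C_1,C_1]$.
\end{proposition}
\begin{proof}
Since $\|P_aAP_a\|\le\rho$, we have $G_{n,0}\le\nu_a\rho^{n-1}$. By \eqref{eq:slack}, $\cN_{a,0}\le C\gamma$. Now let $k\ge1$.

\smallskip
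\textbf{Summing over the visits to $a$.} Let $W=\lambda M$ and $\Phi=\sum_{i\ge0}\one\tp D(WD)^i\one$. Expanding $A=(1-\lambda)J+W$ gives the formal identity $\sum_{n\ge1}G_n=\sum_{m\ge1}(1-\lambda)^{m-1}\Phi^m$. Set $z_a=x$. For $j\ge1$, the part of $\Phi$ of degree $j$ in the other variables is
\[
\sigma_j(x)=g\tp D(W'D)^{j-1}g,\qquad R=(I-xWP_a)^{-1},\quad g=P'R\one,\quad W'=P'RWP' .
\]
Collecting the factors that involve only $x$, we obtain
\begin{equation}\label{eq:renewal}
\sum_{n\ge k}x^{n-k}G_{n,k}=\sum_{m\ge1}\ \sum_{j_1+\dots+j_m=k}(1-\lambda)^{m-1}(1+\Omega)^{m+1}\sigma_{j_1}\cdots\sigma_{j_m},
\end{equation}
where $\Omega(x)=(1-\lambda)\sum_{i\ge1}x^iG_{i,0}$. There are fewer than $2^k$ summands, and all are analytic for $|x|<1/\rho$.

We extract the coefficient of $x^{n-k}$ on the circle $|x|=(1-t)/\rho$. Let $\E_x$ denote the average over this circle. We have $\binom nk\ge t^{-k}$ and $(1-t)^{k-n}\le e^k$. By Cauchy's formula and \eqref{eq:slack}, a summand $\Xi(x)$ contributes to $\cN_{a,k}$ at most
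\begin{equation}\label{eq:cauchy}
(et^{1/p})^ke^{-cn/N}\,\E_x\|\Xi(x)\| .
\end{equation}

\textbf{Resolvent bounds.} Put $\varrho=\lambda|x|$, so that $1-\varrho\ge\max(t,c\gamma)$ and $\|R\|\le1/t$. If $f_0=P'f_0$ and $f=RWf_0$, then $f=W(f_0+xP_af)$. Hence $\|f\|^2\le\lambda^2\|f_0\|^2+\|P_af\|^2$, which gives $\|W'\|\le\lambda$.

If $f_0=P_af_0$ is a unit vector and $f=Rf_0$, then $f-f_0=xWP_af$. With $s=\|P_af\|$ we get $\|P'f\|^2\le\varrho^2s^2-(s-1)^2\le1/(1-\varrho)$. As $g=P'\one+P'RP_a\one$,
\begin{equation}\label{eq:resolvent}
\|P'RP_a\|\le t^{-1/2},\qquad\|g-P'\one\|^2\le\min(\nu_a/t,C\lambda).
\end{equation}
So Lemma~\ref{lem:open} applies, on the circle and also at $x=0$.

From $G_{i,0}\le\nu_a\rho^{i-1}$ and Parseval's identity we have $|\Omega|\le C\gamma/t$ and $\E_x|\Omega|^2\le C\gamma^2/t$. Therefore, for $m\le k$,
\begin{equation}\label{eq:Omega}
\E_x\big|(1+\Omega)^{m+1}-1\big|\le C^k(1+\gamma/t)^{k-1}\big(\gamma t^{-1/2}+\gamma^2/t\big).
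\end{equation}

\textbf{The main terms.} Put $\vartheta=t^{1/p}(1+\gamma/t)=t^{1/p}+(Nt)^{-1/\alpha}$. For $p>2$, the bounds above give $\cN_{a,k}\le e^B(C\vartheta)^ke^{-cn/N}$. For $p\le2$, replace $(1+\Omega)^{m+1}$ in \eqref{eq:renewal} by $(1+\Omega)^{m+1}-1$ for the moment. As $t^{1/p-1/2}\le1$, this part contributes at most $\gamma C^k(\vartheta^{k-1}+\vartheta^k)e^{-cn/N}$.

Take $\ep_1$ small and $C_1$ large. If $C_1/N\le t\le\ep_1$, then $C\vartheta\le\frac12$. If $Nt\le1/C_1$, then $1\le\vartheta\le2/(Nt)$, and
\[
(2C\vartheta)^k\le\exp\Big(\frac nN\cdot Nt\ln\frac{4C}{Nt}\Big)\le e^{cn/N}.
\]
So the two bounds are $O(2^{-k}e^B)$ and $O(2^{-k}\gamma)$. Summing $\alpha$-th powers over $a$ multiplies them by at most $q^{1/\alpha}$. This is as required, since $q^{1/\alpha}\gamma=\eta$, and $q\le e^{CB}$ when $p>2$.

\smallskip
\textbf{The remaining terms for $p\le2$.} These are the summands $\Xi=\sigma_{j_1}\cdots\sigma_{j_m}$. We treat all rare labels together. For $k=1$ their contributions are disjoint sets of monomials of $\one\tp D(WD)^{n-1}\one$, whose norm is at most $\eta$ by Lemma~\ref{lem:product}. For $k\ge2$ we claim that
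\begin{equation}\label{eq:labels}
\Big(\sum_{a\text{ rare}}\ \sup_x\|\sigma_j(x)-\sigma_j(0)\|^\alpha\Big)^{1/\alpha}\le Cj\eta/t ,
\end{equation}
where $\sigma_j$ and the circle depend on $a$. Granting this, apply \eqref{eq:cauchy} to $\Xi(x)-\Xi(0)$, which has the same coefficient of $x^{n-k}$, and telescope the product. The total for a given $k$ is at most $\eta C^kt^{k/p-1}\le\eta C^k\ep_1^{(k-2)/p}$. This sums to $O(\eta)$ if $\ep_1$ is small.

To prove \eqref{eq:labels}, note that $\sigma_j(x)-\sigma_j(0)$ collects the words that contain $a$. Group them by the prefix $b_1\cdots b_i$ before the first $a$, where $0\le i\le j$. Put $f=P_aWP_{b_i}\cdots WP_{b_1}\one$. The group sums to $z_{b_1}\cdots z_{b_i}\Psi(f)$, where
\[
\Psi(f)=g\tp D(W'D)^{j-i-1}P'Rf\quad(i<j),\qquad\Psi(f)=x\one\tp P_aRf\quad(i=j).
\]
In both cases $\|\Psi(f)\|\le Ct^{-1}N^{1/2-1/\alpha}\|f\|$. For $i=j$ this is immediate. For $i<j$, \eqref{eq:resolvent} gives $\|P_bg\|\le3\sqrt{\nu_b/t}$. Then \eqref{eq:words}, $\alpha\ge2$ and the orthogonality of the $P_b$ give
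\[
\|\Psi(f)\|\le3t^{-1/2}N^{1/2-1/\alpha}\,\xi^{\,j-i-1}\|P'Rf\| .
\]
The same orthogonality shows that for $i\ge1$,
\[
\sum_{a,b_1,\dots,b_i}\|f\|^\alpha\prod_{l\le i}\nu_{b_l}^{1-\alpha}\le\lambda^{i\alpha}N^{(i-1)(\alpha-1)}\sum_{b_1}\nu_{b_1}^{1-\alpha/2}\le qN^{-\alpha/2}.
\]
For $i=0$ the sum is $\sum_{a\text{ rare}}\nu_a^{\alpha/2}\le CqN^{-\alpha/2}$. By \eqref{eq:words}, each $i$ contributes at most $Ct^{-1}(q/N)^{1/\alpha}=C\eta/t$ to \eqref{eq:labels}.
\end{proof}

\subsection{The critical window}

When $k\asymp n/N$ there is no exponential slack, so we cannot afford a loss of $C^k$.

\begin{proposition}\label{prop:window}
For each rare $a$ we have $\sum_k\cN_{a,k}^\alpha\le(\gamma e^{CB})^\alpha$, where the sum is over $k$ with $Nk/n\in[1/C_1,C_1]$.
\end{proposition}
\begin{proof}
Let $x=x_t\asymp1/\lambda$ and $y=y_t\asymp\lambda$, and let $\Lambda\in[c,1]$ be the eigenvalue of this tilt. Primes refer to the alphabet $\Sigma\setminus\{a\}$ with the conditional distribution. We will prove that
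\begin{equation}\label{eq:local}
x^{n-k}y^k\|G_{n,k}\|'\le\gamma e^{CB}\Lambda^nk^{-1/2}.
\end{equation}

\textbf{Why this suffices.} We have
\[
\cN_{a,k}=\Big(\binom nkt^k(1-t)^{n-k}\Big)^{-1/p}x^{n-k}y^k\|G_{n,k}\|',
\]
and the binomial probability is at least $ck^{-1/2}$. So \eqref{eq:local} gives $\cN_{a,k}^\alpha\le(\gamma e^{CB})^\alpha k^{-1/2}\Lambda^n$. Differentiate \eqref{eq:Delta} twice in $t$ and use \eqref{eq:slack}. In the window,
\[
\frac{d^2\Delta}{dt^2}=\frac{y(\rho'-\lambda x)}{p\alpha t^2}+O(1+\lambda N)\ge cN .
\]
Since $\Delta\ge0$, it follows that $1-\Lambda\ge cN(t-t_0)^2$, where $t_0$ minimizes $\Delta$ on the window. Thus $\Lambda^n\le\exp(-c(k-nt_0)^2N/n)$. As $1\le k\asymp n/N$, the sum of $k^{-1/2}\Lambda^n$ is $O(1)$.

\smallskip
\textbf{Levels.} Write $G_{n,k}=\sum_{\ell\le k}w'^{\,k-\ell}H_\ell$ by expanding in the centered variables $z_b-w'$, so that $H_\ell$ has degree $\ell$. Centering $H_\ell$ again does not change it. If $p\le2$, let $L=\infty$. Each histogram of size $\ell$ has probability at least $N^{-\ell}$, so $\|H_\ell\|'\le N^{\ell(1/p-1/2)}\|H_\ell\|_2'$, and we apply Lemma~\ref{lem:lift}. If $p>2$, let $L=L_0\lceil k/B'\rceil$ and apply Lemma~\ref{lem:lift2}. In both cases
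\begin{equation}\label{eq:liftwindow}
y^\ell\|w'^{\,k-\ell}H_\ell\|'\le C\Big(\frac{CB}{Nk}\Big)^{\ell/2}\|H_\ell\|_{[L]}' .
\end{equation}
Fix $\ell$. For $\ell\ge1$ define $s$ by
\[
1/s=\sqrt{k(q+\ell)/\ell}+\sqrt{\lambda N\min(\ell,L)},
\]
and for $\ell=0$ take $s=0$ and $s^\ell=1$. Let $\mathcal F$ be the polynomials modulo terms of degree above $\ell$, with the norm $\|\cdot\|'_{[L]}$. For $|\omega|=1$, consider these operators on $\cH\otimes\mathcal F$:
\[
\tilde D'=\sum_{b\ne a}(z_b-w')P_b,\qquad\mathsf S=T^{1/2}\big(xP_a+\omega yP'+s\tilde D'\big)T^{1/2}.
\]
By \eqref{eq:G}, $x^{n-k}y^{k-\ell}s^\ell H_\ell$ is the coefficient of $\omega^{k-\ell}$ in the degree-$\ell$ part of $\one\tp\mathsf S(M\mathsf S)^{n-1}\one$.

\smallskip
\textbf{One step.} We claim that
\begin{equation}\label{eq:step}
\|\mathsf S\|\le\Lambda\exp\Big(\frac{-c|\omega-1|^2+C\ell/k}N\Big).
\end{equation}
Let $u,u'$ be the unit vectors along $P_a\one$ and $P'\one$. Decompose
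\[
\cH=(P_a\cH\ominus u)\oplus\operatorname{span}(u,u')\oplus(P'\cH\ominus u').
\]
The operator $T^{1/2}$ preserves the summands and equals $\sqrt\lambda$ on the first and the third. The first summand reduces $\mathsf S$, and there $\mathsf S=\lambda x\le\Lambda-c\gamma$. This is consistent with \eqref{eq:step}, because $N\gamma\to\infty$.

On the other two summands write $\mathsf S=S_0+\mathsf B$, where $S_0=T^{1/2}(xP_a+yP')T^{1/2}$. Here $S_0$ is a rank-one operator plus one of norm at most $y$. So it has a real unit eigenvector $\psi\in\operatorname{span}(u,u')$ with eigenvalue $\Lambda$, and its other eigenvalues are at most $y$. Write $T^{1/2}\psi=\chi_0u+\chi u'$. The eigenvector equation gives
\[
x\chi_0^2+y\chi^2=\Lambda,\qquad(\Lambda-\rho'y)\chi=(1-\lambda)\sqrt{\nu_a(1-\nu_a)}\,x\chi_0 .
\]
Hence $\chi^2\asymp\gamma$ and $y\chi^2\asymp1/N$.

We have $(u')\tp\tilde D'u'=0$, so $\tilde D'u'$ takes values in the third summand. By Lemma~\ref{lem:three} and the choice of $s$, the maps $s\tilde D'u'$ and $s(u')\tp\tilde D'$ have norm at most $\sqrt{\ell/k}$, and $\lambda s\|\tilde D'\|\le2\sqrt\lambda$. Therefore $\|\mathsf B\|\le2y+4\sqrt\lambda=o(1)$. With respect to $\psi$ and its orthogonal complement, the blocks of $\mathsf S$ are as follows.
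\begin{itemize}
\item The $\psi$-corner is the scalar $\Lambda+(\omega-1)y\chi^2$, of modulus at most $\Lambda-c|\omega-1|^2/N$.
\item Each off-diagonal block has norm at most $\beta=|\chi|\big(y|\omega-1|+\sqrt{\lambda\ell/k}\big)$.
\item The remaining block has norm $o(1)$.
\end{itemize}
So the norm is at most $\Lambda-c|\omega-1|^2/N+C\beta^2$. Since $\beta^2\le C(\lambda|\omega-1|^2+\ell/k)/N$, this proves \eqref{eq:step}.

\smallskip
\textbf{Conclusion.} The maps $\mathsf S\one$ and $\one\tp\mathsf S$ have norm at most $x\sqrt{\nu_a\rho}+y+\sqrt\lambda$. The square of this is at most $C(\gamma+\lambda)\le CB\gamma$. Apply \eqref{eq:step} to the other $n-2$ factors, use $n/N\asymp k$, and average over $\omega$. We obtain
\[
x^{n-k}y^{k-\ell}s^\ell\|H_\ell\|'_{[L]}\le C^{\ell+1}B\gamma\Lambda^nk^{-1/2}.
\]
For $\ell\ge1$ we have $B\min(\ell,L)\le C(k+B)$, and so $B/(Nks^2)\le C(B/\ell+B/N+\lambda)$. Together with \eqref{eq:liftwindow}, this bounds the left side of \eqref{eq:local} by
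\[
CB\gamma\Lambda^nk^{-1/2}\Big(1+\sum_{\ell\ge1}\big(o(1)+CB/\ell\big)^{\ell/2}\Big).
\]
For large $N$ the $\ell$-th summand is at most $2^{-\ell}e^{2CB}$, and \eqref{eq:local} follows.
\end{proof}

\subsection{Proof of the upper bounds}\label{sec:assemble}

Finiteness in Theorem~\ref{thm:threshold} follows from Proposition~\ref{prop:bounded} and monotonicity in $\lambda$. For Theorems~\ref{thm:two} and~\ref{thm:all} we may assume $(*)$. Note that $\xi\eta$ equals $\lambda\sqrt q$ when $p=2$, and $\lambda q^{1/p}$ when $\nu$ is uniform.

Suppose that $\xi\le\xi_0$. For $p\le2$, Proposition~\ref{prop:low}(a) is the required bound. For $p>2$ it is the required bound unless $\lambda\sqrt q$ is below a small constant, and then we use $K_p\le K_2\le C\lambda\sqrt q$.

Suppose that $\xi>\xi_0$, so that $\lambda\asymp\lambda_p$. If $N<3$, then $q=2$ and Proposition~\ref{prop:bounded}(ii) applies. If $N\ge3$, it suffices to show that $K_p(\nu,\lambda_p)\le\eta e^{CB}$, because $B=1$ for $p\le2$ and $B\asymp\lambda^2q$ for $p>2$. Fix $\ep=\min(\ep_0,\ep_1)$ and write
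\[
G_n-w^n=\Pi\sum_{1\le d\le\ep n}G_n^{(d)}+\Pi\sum_{d>\ep n}G_n^{(d)}+(1-\Pi)G_n-(1-\Pi)w^n .
\]
For $N$ above some constant $N_1$, Propositions~\ref{prop:low}(b) and~\ref{prop:spread} bound the first two terms. Propositions~\ref{prop:outside} and~\ref{prop:window} bound the third. They also bound the fourth, which is the case $A=J$. For $3\le N\le N_1$, use Proposition~\ref{prop:bounded}(i) and $\eta\ge c$.\qed

\section{Lower Bounds for Symmetric Functions}

All lower bounds come from the sticky walk $A=T$, with any labeling of law $\nu$. For rational $\lambda$ this is a regular multigraph with loops.

\begin{proposition}\label{prop:lower}
\textup{(i)} If $\lambda>\lambda_p$, then $\|G_n\|$ grows exponentially in $n$ for the sticky walk.

\textup{(ii)} If $\nu$ is uniform, then $K_p\ge\lambda q^{1/p}/2$.

\textup{(iii)} Let $s=\frac{1+\lambda}{1-\lambda}$, and let $h$ be the density of $\mathsf N(0,sI_{q-1})$ with respect to the standard Gaussian measure. Then $K_p\ge\|h-1\|_\alpha\ge c\min(1,\lambda\sqrt q)$.
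\end{proposition}
\begin{proof}
(i) By \eqref{eq:hyper} and continuity, there is $z>0$ with $\Lambda(z)>\|z\|_p=1$. The test $f=\prod_iz_{b_i}$ has $\|f\|_p=1$. Its mean under the walk is $\one\tp S(z)^n\one\ge c_z\Lambda(z)^n$, because the top eigenvector of $S(z)$ is positive.

(ii) Take $n=2$ and let $f$ be the indicator of $b_1=b_2$. Then $\cE_X(f)=\lambda(1-1/q)$ and $\|f\|_p=q^{-1/p}$.

(iii) We follow the central limit argument used for two labels in \cite{GV22}. Every mean-zero function is an eigenfunction of $T$ with eigenvalue $\lambda$. Center and normalize the histogram so that it converges to $\mathsf N(0,I_{q-1})$ under independent sampling. By the central limit theorem for Markov chains, it converges to $\mathsf N(0,sI_{q-1})$ under the walk. Testing with bounded continuous functions of it gives $K_p\ge\|h-1\|_\alpha$.

Put $d=q-1$. The two Gaussian measures of the ball $|x|^2\le sd$ differ by $\Pr[d<\chi_d^2\le sd]$. The $\chi_d^2$ density is at least $c/\sqrt d$ on $[d,d+\sqrt d]$, so this difference is at least $c\min(1,\lambda\sqrt q)$.
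\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:two}, \ref{thm:threshold} and~\ref{thm:all}]
A Gaussian integral gives
\[
\|h\|_\alpha^\alpha=\Big(s^{\alpha-1}\,\frac{p-s}{p-1}\Big)^{-(q-1)/2}\quad\text{if }s<p,
\]
and $\|h\|_\alpha=\infty$ if $s\ge p$, that is, if $\lambda\ge\lambda_*$. With Proposition~\ref{prop:lower}(i), this proves all the assertions that $K_p=\infty$.

For $p=2$ and $\lambda<\frac13$, Bernoulli's inequality gives
\[
K_2^2\ge\big(1-(s-1)^2\big)^{-(q-1)/2}-1\ge\frac{(q-1)(s-1)^2}{2\sqrt{s(2-s)}}\ge\frac{c\lambda^2q}{\sqrt{1-3\lambda}} .
\]
This completes Theorem~\ref{thm:two}.

In Theorem~\ref{thm:all}, the first case is Proposition~\ref{prop:lower}(ii). For the second, Jensen's inequality gives
\[
p\ln\|h\|_\alpha\ge\E[h\ln h]=\frac{q-1}2(s-1-\ln s)\ge c\lambda^2q .
\]
For the third, the formula above gives $\|h\|_\alpha\ge c(\lambda_*-\lambda)^{-1/(2\alpha)}$. In both cases we conclude from $K_p\ge\max\{\|h\|_\alpha-1,\ c\min(1,\lambda\sqrt q)\}$.
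\end{proof}

\end{document}
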